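\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\OO}{\mathrm{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Rq}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Multi-solitons of the NLKG equation: a short proof]{A short proof of the existence and classification of multi-solitons of the nonlinear Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Friederich's theorems on the nonlinear Klein-Gordon equation. There is an $N$-parameter family of solutions converging exponentially to a given sum of $N$ solitons. It contains every solution which converges to this sum at a rate $t^{-\alpha}$ with $\alpha>3$, and no rate is needed if $N=1$. Existence and classification come from a single linear estimate: once an explicit finite-rank term is added to it, the linearized equation has a positive definite and almost monotone energy. The velocities need only be distinct. We also correct the remainder term in the original existence statement.
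\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}

This article deals with real-valued solutions of
\begin{equation}\tag{NLKG}\label{NLKG}
\partial_t^2u=\Delta u-u+f(u),\qquad (t,x)\in\RR\times\RR^d.
\end{equation}
We identify a solution with the pair $U=(u,\partial_tu)$, which is continuous in time with values in $\cH:=H^1(\RR^d)\times L^2(\RR^d)$. The norm of $\cH$ is written $\|\cdot\|$. The setting is that of the theorems of Friederich \cite{F}:
\begin{itemize}
\item if $d=1$, then $f$ is odd and of class $C^2$, $f'(0)=0$, and \eqref{eq_Q} has a positive $H^1$ solution;
\item if $d\ge2$, then $f(u)=\lambda|u|^{p-1}u$ with $\lambda>0$, $p>2$ and $(d-2)p<d+2$, so that $d\le5$.
\end{itemize}
Let $Q$ be the ground state \cite{BL,Kw}, that is, the positive radial $H^1$ solution of
\begin{equation}\label{eq_Q}
\Delta Q-Q+f(Q)=0.
\end{equation}
The operator $L:=-\Delta+1-f'(Q)$ has exactly one negative eigenvalue $-\nu^2$, with $\nu>0$, and this eigenvalue is simple. We call $\phi$ the positive $L^2$-normalized eigenfunction.

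Fix $N\ge1$, points $x_1,\dots,x_N\in\RR^d$, and distinct velocities $\beta_1,\dots,\beta_N\in\RR^d$ with $1>|\beta_1|\ge\dots\ge|\beta_N|$. With $\gamma_j:=(1-|\beta_j|^2)^{-1/2}$, the rest frame of the $j$-th soliton has the Lorentz coordinates
$$x'_j:=(I-\beta_j\otimes\beta_j)^{-1/2}(x-x_j-\beta_jt),\qquad t'_j:=t/\gamma_j-\beta_j\cdot x'_j.$$
We set
$$Q_j(t,x):=Q(x_j'),\qquad R_j:=(Q_j,\partial_tQ_j),\qquad R:=\sum_{j=1}^NR_j,\qquad e_j:=\nu/\gamma_j,$$
so that $0<e_1\le\dots\le e_N$. The function $z=e^{-\nu t_j'}\phi(x_j')$ solves the equation linearized around $Q_j$. We define $Y_{+,j}$ by $(z,\partial_tz)=e^{-e_jt}Y_{+,j}(t)$. It is a fixed element of $\cH$ translated at velocity $\beta_j$.

A \emph{multi-soliton} is a solution such that $\|U(t)-R(t)\|\to0$ as $t\to+\infty$. C\^ote and Mu\~noz \cite{CMu} proved that there is at least one, and C\^ote and Martel \cite{CMa} extended this to excited states.

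\subsection{Main results}

The next three theorems are due to Friederich \cite{F}, who assumes $0<|\beta_N|<\dots<|\beta_1|$ in the first two. Solutions are defined for $t$ large, and $\OO(\cdot)$ refers to $t\to+\infty$, with constants which may depend on $A$. For $A\in\RR^N$ we write $A^j:=(A_1,\dots,A_j,0,\dots,0)$ and $A^0:=0$.

\begin{theorem}\label{th_exist}
There exist $\sigma>0$ and pairwise distinct solutions $\Phi_A$ of \eqref{NLKG}, $A\in\RR^N$, such that $\|\Phi_A(t)-R(t)\|=\OO(e^{-\sigma t})$ and, for $j=1,\dots,N$,
\begin{equation}\label{est_family}
\big\|\Phi_{A^j}(t)-\Phi_{A^{j-1}}(t)-A_je^{-e_jt}Y_{+,j}(t)\big\|=\OO\big(e^{-(e_j+\sigma)t}\big).
\end{equation}
\end{theorem}

\begin{Rq}\label{rq_printed}
The estimates \eqref{est_family} are the ones which are established in \cite[Section 3]{F} and used in \cite[Section 4]{F}. The statement of \cite[Theorem 1.2]{F} merges them into
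\begin{equation}\label{est_printed}
\Big\|\Phi_A(t)-R(t)-\sum_{j=1}^NA_je^{-e_jt}Y_{+,j}(t)\Big\|=\OO\big(e^{-(e_N+\sigma)t}\big).
\end{equation}
This does not follow by summation, and it is false in general. The Appendix gives a counterexample. It also shows that our construction yields \eqref{est_printed} whenever the profile in \eqref{est_printed} solves the equation to that accuracy.
\end{Rq}

\begin{theorem}\label{th_class}
Let $U$ be a solution of \eqref{NLKG} with $\|U(t)-R(t)\|=\OO(t^{-\alpha})$ for some $\alpha>3$. Then there exists $A\in\RR^N$ such that $U(t)=\Phi_A(t)$ for $t$ large.
\end{theorem}

Both conclusions improve when there is only one soliton.

\begin{theorem}\label{th_one}
Let $N=1$. Then $\|\Phi_A(t)-R(t)-Ae^{-e_1t}Y_{+,1}(t)\|=\OO(e^{-2e_1t})$ for all $A\in\RR$, and every solution with $\|U(t)-R(t)\|\to0$ coincides with some $\Phi_A$ for $t$ large.
\end{theorem}

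The proof in \cite{F} follows the scheme of Combet \cite{Co} for the generalized Korteweg-de Vries equation. It starts from the multi-soliton of \cite{CMu}. It then uses uniform estimates on a sequence of solutions, modulation, the topological argument of \cite{CMM}, and weak continuity of the flow. A second energy functional gives the classification, and the case $N=1$ has its own construction and uniqueness proof. The details are written for $d=1$. Martel and Merle \cite{MM3} recently adapted Combet's scheme to the critical wave equation, for collinear velocities.

The closest later work is that of Chen and Jendrej \cite{CJ4}. For $d=3$ and $f(u)=u^3$, they classify multi-solitons without assuming any rate. This is stronger than Theorem \ref{th_class} in that case, and we do not recover it. Their approach relies on exponential dichotomies \cite{CJ1}, on global Strichartz estimates with moving potentials \cite{CJ3}, and on the absence of gap eigenvalues and of a threshold resonance for $L$.

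\subsection{Outline and organization of the article}

Let $V'=\cL V$ be the equation linearized around the solitons. Its energy is positive except for $N(2d+2)$ explicit modes. We collect them in a linear map $\cY(t):\RR^{N(2d+2)}\to\cH$, and call $\cY^*$ the adjoint of $\cY$ for the symplectic form. Rather than imposing orthogonality conditions, we add $K|\cY^*V|^2$ to the energy, which makes it positive definite, and we change the flow accordingly:
\begin{equation}\label{eq_pen}
W'=(\cL+K\cY\cY^*)W.
\end{equation}
Our only energy estimate (Proposition \ref{prop_lin}) says that $\|W(t)\|\le C(s/t)^{3/2}\|W(s)\|$ for $t\le s$ and for \emph{every} solution of \eqref{eq_pen}. The added term is then handled by a constant coefficient ODE, in two dual ways. It takes its values in the span of the modes, so it can be cancelled by adding modes to $W$; this gives existence. It depends only on $\cY^*V$, which solves an ODE; this gives the classification.

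The only results we quote are the standard properties of $Q$ and $L$ and the local Cauchy theory. We use no compactness, topological argument, exponential dichotomy or global dispersive estimate, and we do not assume that a multi-soliton exists. Modulation appears once, to remove the rate when $N=1$.

Several ingredients are borrowed. The modes and Lemma \ref{lem_coer} come from \cite{CMu,CMa,CJ1}. Constructing and identifying the parameters by increasing decay rate is Combet's idea \cite{Co}. Contraction in exponentially weighted spaces is the Lyapunov-Perron method, which was applied to multi-kinks in \cite{CJ2}. The multiplier close to $x/t$ is due to Martel and Merle \cite{MM1} and is used in \cite{F}; a functional for non-collinear velocities appears in \cite{MM2} for the wave equation. Our lower-order correction is the classical one of Morawetz. The argument of Section \ref{sect_one} goes back to Duyckaerts and Merle \cite{DM} and is close to \cite[Section 6]{F}. Finally, moving eigenvalues by a finite-rank feedback is familiar in control theory. What we add is the Hamiltonian feedback \eqref{eq_pen} and the reduction of both theorems to it.

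Section \ref{sect_prelim} contains the preliminaries. Theorems \ref{th_exist}, \ref{th_class} and \ref{th_one} are proved in Sections \ref{sect_constr}, \ref{sect_class} and \ref{sect_one} respectively. All times are taken large, and the constants $C$ never depend on the times $t$, $s$, $T$.

\section{Notations, spectral theory, and elementary estimates}\label{sect_prelim}

\subsection{The linearized flow around one soliton}

We use the following classical facts; see \cite[Section 2]{CMu} and the references there. The derivatives of $Q$ of order at most $3$ decay exponentially, and those of $\phi$ of order at most $2$ are $\OO(e^{-\nu|x|})$. The kernel of $L$ is spanned by $\partial_1Q,\dots,\partial_dQ$. If $v$ is $L^2$-orthogonal to $\phi$ and to this kernel, then $\|v\|_{H^1}^2\le C(Lv,v)_{L^2}$.

For $V=(v_1,v_2)$ and $W=(w_1,w_2)$, let
$$\cL_jV:=\big(v_2,\ \Delta v_1-v_1+f'(Q_j)v_1\big),\qquad \omega(V,W):=\int(v_1w_2-v_2w_1)\,dx.$$
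The flow of $V'=\cL_jV$ preserves $\omega$. By Lorentz invariance, the functions
$$e^{\mp\nu t_j'}\phi(x_j'),\qquad (\partial_kQ)(x_j'),\qquad \gamma_jt_j'\,(\partial_kQ)(x_j')\qquad(1\le k\le d)$$
are first components of solutions of this equation. These solutions have the form
\begin{equation}\label{modes}
e^{\mp e_jt}Y_{\pm,j},\qquad Y^0_{k,j},\qquad Y^1_{k,j}+tY^0_{k,j}.
\end{equation}
The $2d+2$ \emph{modes} $Y_{\pm,j},Y^0_{k,j},Y^1_{k,j}\in H^2\times H^1$ depend only on $x_j'$, and they decay exponentially because $|\beta_j|<1$. Let $\cY_j(t):\RR^{2d+2}\to\cH$ map the canonical basis to the modes, and define $\cY_j^*$ by $a\cdot\cY_j^*V=\omega(\cY_ja,V)$. Then \eqref{modes} means that
\begin{equation}\label{eq_Yj}
\cY_j'=-\beta_j\cdot\nabla\cY_j=\cL_j\cY_j-\cY_jM_j,
\end{equation}
where the constant matrix $M_j$ is block diagonal, with blocks $-e_j$, $e_j$ and $d$ copies of $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$.

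For two solutions with first components $g_1(t_j')\psi(x_j')$ and $g_2(t_j')\psi(x_j')$, the form $\omega$ equals $\|\psi\|_{L^2}^2$ times the constant Wronskian $g_1g_2'-g_1'g_2$. Hence, for $\xi\in\RR^d$,
\begin{equation}\label{pairings}
\omega(Y_{+,j},Y_{-,j})=2\nu,\qquad \omega\Big(\sum_k\xi_kY^0_{k,j},\sum_k\xi_kY^1_{k,j}\Big)=\gamma_j\|\xi\cdot\nabla Q\|_{L^2}^2.
\end{equation}
The form $\omega$ is constant in time both on pairs of modes and on pairs of solutions \eqref{modes}. This forces
\begin{equation}\label{pairings0}
\omega(Y_{\pm,j},Y^0_{k,j})=\omega(Y_{\pm,j},Y^1_{k,j})=0.
\end{equation}

The linearized energy in the frame of the soliton is the symmetric form
$$H_j(V,W):=\int\big\{v_2w_2+\nabla v_1\cdot\nabla w_1+(1-f'(Q_j))v_1w_1+\beta_j\cdot(v_2\nabla w_1+w_2\nabla v_1)\big\}\,dx.$$
Integration by parts gives $H_j(V,W)=\omega((\cL_j+\beta_j\cdot\nabla)V,W)$. By \eqref{eq_Yj}, therefore,
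\begin{equation}\label{H_modes}
H_j(\cY_ja,W)=M_ja\cdot\cY_j^*W.
\end{equation}

\begin{Lem}\label{lem_coer}
There exists $K>0$ such that $\|V\|^2\le C\big(H_j(V,V)+K|\cY_j^*V|^2\big)$ for all $V\in\cH$, all $j$ and all $t$.
\end{Lem}

\begin{proof}
By translation we may fix $t$. Writing $v_1(x)=\tilde v(x_j')$, we have
$$H_j(V,V)=\gamma_j^{-1}(L\tilde v,\tilde v)_{L^2}+\|v_2+\beta_j\cdot\nabla v_1\|_{L^2}^2=|V|_*^2-\ell(V)^2.$$
Here $\ell(V):=\nu\gamma_j^{-1/2}(\tilde v,\phi)_{L^2}$ and $|\cdot|_*^2$ is a nonnegative quadratic form. Moreover $|V|_*+|\ell(V)|$ controls the distance from $V$ to $\cK:=\mathrm{Span}_k\,Y^0_{k,j}$.

By \eqref{H_modes} and \eqref{pairings}, $Z:=Y_{+,j}+Y_{-,j}$ satisfies $H_j(Z,Z)=-4\nu e_j$, so $|Z|_*<|\ell(Z)|$. Suppose that $\cY_j^*V=0$. Then $H_j(Z,V)=0$, and the Cauchy-Schwarz inequality gives $|\ell(V)|\le\frac{|Z|_*}{|\ell(Z)|}|V|_*$. Thus $\mathrm{dist}(V,\cK)^2\le CH_j(V,V)$. By \eqref{pairings}, the closed subspace $\ker\cY_j^*$ meets the finite-dimensional space $\cK$ only at $0$. Hence $\|V\|^2\le CH_j(V,V)$ on $\ker\cY_j^*$.

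A general $V$ lies within $C|\cY_j^*V|$ of $\ker\cY_j^*$, and Young's inequality ends the proof.
\end{proof}

\subsection{Several solitons}

Let $q:=\sum_jQ_j$ and $P:=\sum_jf'(Q_j)$. We write \eqref{NLKG} as
$$U'=\cL U+\cN(U),\qquad \cL U:=(u_2,\ \Delta u_1-u_1+Pu_1),\qquad \cN(U):=(0,\ f(u_1)-Pu_1).$$
For $a=(a_1,\dots,a_N)\in(\RR^{2d+2})^N$, set
$$\cY a:=\sum_j\cY_ja_j,\qquad \cY^*V:=(\cY_j^*V)_j,\qquad M:=\mathrm{diag}(M_j),\qquad \cE:=\cY'-\cL\cY+\cY M.$$
By \eqref{eq_Yj}, $\cE a=\sum_j(\cL_j-\cL)\cY_ja_j$. Since $f$ and $f'$ are locally Lipschitz and vanish at $0$, both $|f(q)-\sum_jf(Q_j)|$ and $|f'(q)-P|$ are bounded by $C\sum_{i\ne j}\min(Q_i,Q_j)$. The profiles decay exponentially and their centers separate linearly. So, for some $\sigma>0$,
\begin{equation}\label{interaction}
\Big\|f(q)-\sum_jf(Q_j)\Big\|_{L^2}+\|f'(q)-P\|_{L^\infty}+\|\cE\|+\sum_{i\ne j}|\cY_i^*\cY_j|\le Ce^{-\sigma t}.
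\end{equation}
If $N\ge2$, we decrease $\sigma$ so that $\sigma<e_1$ and $e_j+\sigma\ne e_i$ for all $i,j$. If $N=1$, the left-hand side vanishes and we take $\sigma:=e_1$.

Let $V'=\cL V+G$ and $c:=\cY^*V$. We differentiate $\omega(\cY a,V)$ and use $\omega(\cL\cY a,V)+\omega(\cY a,\cL V)=0$. This gives
\begin{equation}\label{eq_c}
c'=-M^\top c+g,\qquad g=\cY^*G+\OO\big(e^{-\sigma t}\|V\|\big).
\end{equation}
The component $c_{\pm,j}:=\omega(Y_{\pm,j},V)$ corresponds to the eigenvalue $\pm e_j$ of $-M^\top$. The other components form nilpotent blocks of size $2$.

\subsection{Estimates on unit time intervals}

Since $f$ need not map $H^1$ to $L^2$, we measure solutions and source terms by
$$[V]_t:=\sup_{[t,t+1]}\|V\|+\|v_1\|_{L^p([t,t+1],L^{2p})},\qquad \langle G\rangle_t:=\int_t^{t+1}\|G(s)\|\,ds.$$
The $L^pL^{2p}$ norm is omitted if $d=1$. All the weights below vary by a bounded factor on unit intervals. Under an integral sign, a bound on $\langle G\rangle_t$ may therefore be used as a pointwise bound.

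The local theory \cite{GV1,GV2} provides two estimates:
\begin{align}
[V]_t&\le C\big(\|V(t)\|+\langle G\rangle_t\big)&&\text{if }V'=\cL V+G,\label{strichartz}\\
[U-\tilde U]_t&\le C\|U(t)-\tilde U(t)\|&&\text{if $U,\tilde U$ solve \eqref{NLKG} and are bounded in $\cH$.}\label{lipschitz}
\end{align}
For $d\le2$, \eqref{strichartz} follows from the energy and Sobolev inequalities. For $d\ge3$ one also uses the Strichartz estimate $L^{p^*}L^{2p^*}$ for the wave equation, where $p^*=\frac{d+2}{d-2}>p$. Estimate \eqref{lipschitz} is the Lipschitz dependence on the data in the subcritical Cauchy problem; its constant depends on the bound in $\cH$.

\begin{Lem}\label{lem_nl}
For any functions $U,\tilde U$ with $[U-R]_t\le1$ and $[\tilde U-R]_t\le1$,
$$\langle\cN(U)-\cN(\tilde U)\rangle_t\le C\big([U-R]_t+[\tilde U-R]_t+e^{-\sigma t}\big)[U-\tilde U]_t.$$
\end{Lem}

\begin{proof}
With $v:=u_1-\tilde u_1$, we have to bound in $L^1L^2$ the function
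$$(f'(q)-P)v+\int_0^1\big(f'(\tilde u_1+sv)-f'(q)\big)v\,ds.$$
For the first term we use \eqref{interaction}. For the second we use $H^1\subset L^\infty$ if $d=1$. If $d\ge2$, we use $|f'(z)-f'(q)|\le C|z-q|(|z|+|q|)^{p-2}$ and H\"older's inequality with all factors in $L^pL^{2p}$.
\end{proof}

\begin{Lem}\label{lem_ode}
Let $\rho>0$ with $\rho\notin\{e_1,\dots,e_N\}$, and let $\tilde M$ be $M$ or $-M^\top$. If $\langle g\rangle_t\le me^{-\rho t}$ for $t\ge T$, then $a'=\tilde Ma+g$ has a solution, linear in $g$, such that $|a(t)|\le Cme^{-\rho t}$ for $t\ge T$. If $\rho>e_N$, it is the only solution which is $\OO(e^{-\rho t})$.
\end{Lem}

\begin{proof}
Take $\int_T^te^{(t-s)\tilde M}g(s)\,ds$ on the blocks with eigenvalue less than $-\rho$, and $-\int_t^\infty e^{(t-s)\tilde M}g(s)\,ds$ on the others. If $\rho>e_N$, no nonzero solution of $a'=\tilde Ma$ is $\OO(e^{-\rho t})$.
\end{proof}

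\section{Construction of the family of multi-solitons}\label{sect_constr}

Theorem \ref{th_exist} follows from the fact that approximate solutions near $R$ can be corrected with no loss in the exponential rate.

\begin{proposition}\label{prop_shadow}
Let $\rho>0$ with $\rho\notin\{e_1,\dots,e_N\}$. Let $\Psi$ be continuous with values in $\cH$, and set $G_0:=\cL\Psi+\cN(\Psi)-\Psi'$. If $[\Psi-R]_t\to0$ and $\langle G_0\rangle_t=\OO(e^{-\rho t})$, then \eqref{NLKG} has a solution $U$ such that $[U-\Psi]_t=\OO(e^{-\rho t})$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th_exist}]
If $N=1$, let $\Phi_0:=R$. Otherwise, \eqref{interaction} allows us to apply Proposition \ref{prop_shadow} with $\Psi=R$ and $\rho=\sigma$, and we call $\Phi_0$ the resulting solution.

Suppose that $\Phi:=\Phi_{A^{j-1}}$ has been defined and that $[\Phi-R]_t=\OO(e^{-\sigma t})$. If $A_j=0$ there is nothing to do. Otherwise let $Z:=A_je^{-e_jt}Y_{+,j}$ and $\Psi:=\Phi+Z$. Then
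$$G_0=\cN(\Phi+Z)-\cN(\Phi)+(\cL-\cL_j)Z.$$
As $\sigma\le e_j$, Lemma \ref{lem_nl} and \eqref{interaction} give $\langle G_0\rangle_t=\OO(e^{-(e_j+\sigma)t})$. Proposition \ref{prop_shadow} with $\rho=e_j+\sigma$ provides a solution $\Phi_{A^j}$ which satisfies \eqref{est_family} and $[\Phi_{A^j}-R]_t=\OO(e^{-\sigma t})$. This defines the family.

Summing \eqref{est_family}, we find that if $B\in\RR^N$ and $B_i=0$ for $i<j$, then
\begin{equation}\label{est_diff}
\Phi_{A+B}-\Phi_A=\sum_{i\ge j}B_ie^{-e_it}Y_{+,i}+\OO\big(e^{-(e_j+\sigma)t}\big)\quad\text{in }\cH.
\end{equation}
The $Y_{+,i}(t)$ have constant nonzero norms and are asymptotically orthogonal. Hence $\Phi_{A+B}\ne\Phi_A$ if $B_j\ne0$.
\end{proof}

\subsection{Fixed point argument assuming a linear estimate}

Let $K$ be given by Lemma \ref{lem_coer}. Equation \eqref{eq_pen} is a bounded perturbation of the free Klein-Gordon equation, so it has a propagator $S(t,s)$ on $\cH$.

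\begin{proposition}\label{prop_lin}
There exists $t_0\ge1$ such that $\|S(t,s)\|\le C(s/t)^{3/2}$ for $t_0\le t\le s$.
\end{proposition}

The proof is given in the next subsection.

\begin{proof}[Proof of Proposition \ref{prop_shadow}]
Let $X$ be the Banach space of functions $G:[T,\infty)\to\cH$ with finite norm $\|G\|_X:=\sup_{t\ge T}e^{\rho t}\langle G\rangle_t$. Fix $m>0$ such that $\|G_0\|_X\le m$ for all large $T$. Given $G\in X$, we define successively $W$, $a$ and $V$ by
$$W(t):=-\int_t^\infty S(t,s)G(s)\,ds,\qquad a'=Ma-K\cY^*W,\qquad V:=W+\cY a,$$
where $a$ is the solution from Lemma \ref{lem_ode}. They are linear in $G$. We have $W'=\cL W+K\cY\cY^*W+G$ and $(\cY a)'=\cL\cY a-K\cY\cY^*W+\cE a$. The finite-rank terms cancel:
$$V'=\cL V+G+\cE a.$$
Since $s/t\le1+s-t$, Proposition \ref{prop_lin}, Lemma \ref{lem_ode} and \eqref{strichartz} give in turn
$$\|W(t)\|+|a(t)|+[V]_t\le Ce^{-\rho t}\|G\|_X.$$
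Now $\Psi+V$ solves \eqref{NLKG} if
$$G=G_0+\cN(\Psi+V)-\cN(\Psi)-\cE a.$$
The right-hand side equals $G_0$ when $G=0$. By Lemma \ref{lem_nl} and \eqref{interaction}, its Lipschitz constant on the ball $\|G\|_X\le2m$ is at most
$$C\Big(\sup_{t\ge T}[\Psi-R]_t+me^{-\rho T}+e^{-\sigma T}\Big),$$
which is less than $\frac12$ for $T$ large. It is then a contraction of this ball, and its fixed point gives $U:=\Psi+V$.
\end{proof}

\subsection{Proof of Proposition \ref{prop_lin}}

\subsubsection*{Step 1: A vector field}
Fix $r$ with $|\beta_1|<r<1$. Let $\varepsilon>0$ be so small that the balls $B(\beta_j,\varepsilon)$ are disjoint and contained in $B(0,r-\varepsilon)$. We choose two smooth functions:
\begin{itemize}
\item $h$, concave on $[0,\infty)$, with $h(s)=s$ for $s\le r-\varepsilon$ and $h'(s)=0$ for $s\ge r$;
\item $\zeta:\RR^d\to[0,1]$, supported in $B(0,\varepsilon)$, equal to $1$ near $0$, with $|z||\nabla\zeta(z)|\le\varepsilon$ (a slowly varying function of $\log|z|$).
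\end{itemize}
For $y\in\RR^d$, set
$$\chi(y):=h(|y|)\frac{y}{|y|}-\sum_j\zeta(y-\beta_j)(y-\beta_j),\qquad \theta(y):=h'(|y|)-\sum_j\zeta(y-\beta_j).$$
Then $|\chi|\le r$ and $0\le\theta\le1$. On a small ball $\Omega_j$ centered at $\beta_j$, we have $\chi=\beta_j$ and $\theta=0$. For $(\tau,\xi)\in\RR\times\RR^d$, consider
$$n:=\tau^2+|\xi|^2+2\tau\,\chi\cdot\xi,\qquad \cD:=2\xi\cdot D\chi\,(\xi+\tau y)+\theta(\tau^2-|\xi|^2).$$
Note that $n\ge(1-r)(\tau^2+|\xi|^2)$. We claim that, for $\varepsilon$ small,
\begin{equation}\label{D_n}
\cD\le3n.
\end{equation}

If $|y|\le r-\varepsilon$, then $D\chi=\theta I+\OO(\varepsilon)$ and $\chi=y+\OO(\varepsilon)$. Hence $\cD=\theta n+\OO(\varepsilon)(\tau^2+|\xi|^2)$.

If $|y|\ge r-\varepsilon$, then $D\chi=\theta I+\mu\Pi$, where $\Pi$ is the orthogonal projection on $y^\perp$ and $\mu:=h(|y|)/|y|-\theta\in[0,1-\theta]$. Also $\theta|\chi-y|\le\varepsilon$. Hence
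$$\cD=\theta n+2\mu|\Pi\xi|^2+\OO(\varepsilon)(\tau^2+|\xi|^2).$$
Here $\chi$ is parallel to $y$, so $n\ge|\xi|^2-(\chi\cdot\xi)^2\ge|\Pi\xi|^2$.

In both cases $\cD\le(2+\frac{C\varepsilon}{1-r})n$ with an absolute constant $C$. We fix $\varepsilon$ so that \eqref{D_n} holds.

\subsubsection*{Step 2: A positive definite functional}
Let $W$ solve \eqref{eq_pen} and let $c:=\cY^*W$. From now on, functions of $(y,\tau,\xi)$ are evaluated at $(x/t,w_2,\nabla w_1)$. Set $\kappa:=t^{-1}(\operatorname{div}_y\chi-\theta)$. Since $\chi$ is homogeneous of degree $0$ for $|y|\ge r$, we have $|\kappa|\le Ct^{-1}$ and $|\nabla_{t,x}\kappa|\le Ct^{-2}$. Define
$$\cF:=E(W,W)+K|c|^2,\qquad E(W,W):=\int\big\{n+(1-P)w_1^2+\kappa w_1w_2\big\}\,dx,$$
where $E$ is a time-dependent symmetric bilinear form.

Take smooth functions of $y$ with $\eta_0^2+\dots+\eta_N^2=1$, such that for $j\ge1$, $\eta_j$ is supported in $\Omega_j$ and equals $1$ near $\beta_j$. Their $x$-derivatives are $\OO(t^{-1})$. Moreover $Q_j$ and $\cY_j$ are exponentially small in $t$ where $x/t$ stays away from $\beta_j$. Therefore
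$$\cF=\sum_{j=1}^N\Big(H_j(\eta_jW,\eta_jW)+K|\cY_j^*(\eta_jW)|^2\Big)+\int\eta_0^2\,(n+w_1^2)\,dx+\OO\big(t^{-1}\|W\|^2\big).$$
By Lemma \ref{lem_coer}, for $t$ large,
\begin{equation}\label{F_coer}
C^{-1}\|W\|^2\le\cF\le C\|W\|^2,\qquad \int\eta_0^2\,n\,dx\le\Big(1+\frac Ct\Big)\cF.
\end{equation}

\subsubsection*{Step 3: Almost monotonicity}
We differentiate $E(W,W)$, treating $K\cY c$ as a source term. Let $J:=w_2^2-|\nabla w_1|^2-(1-P)w_1^2$. Apart from the contribution of the source, integration by parts gives
\begin{align*}
\frac d{dt}\int\big\{w_2^2+|\nabla w_1|^2+(1-P)w_1^2\big\}&=-\int\partial_tP\,w_1^2,\\
\frac d{dt}\int2w_2\,\chi\cdot\nabla w_1&=-\frac1t\int\big\{2\nabla w_1\cdot D\chi\,(\nabla w_1+w_2y)+J\operatorname{div}_y\chi\big\}-\int\chi\cdot\nabla P\,w_1^2,\\
\frac d{dt}\int\kappa w_1w_2&=\int\kappa J+\int w_1\big(w_2\,\partial_t\kappa-\nabla w_1\cdot\nabla\kappa\big).
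\end{align*}
These identities extend to finite energy solutions by regularization. The functions $\theta P$ and $\partial_tP+\chi\cdot\nabla P=\sum_j(\chi-\beta_j)\cdot\nabla(f'(Q_j))$ are exponentially small in $L^\infty$. Adding the three lines and restoring the source, we obtain
$$\frac d{dt}E(W,W)=-\frac1t\int(\cD-\theta w_1^2)\,dx+2K\,E(\cY c,W)+\OO\big(t^{-2}\|W\|^2\big).$$

Where $x/t\in\Omega_j$, the coefficients of $E$ and $H_j$ agree up to exponentially small terms. So \eqref{H_modes} yields
$$2K\,E(\cY c,W)=2K\,Mc\cdot c+\OO\big(t^{-2}\|W\|^2\big).$$
On the other hand $c\cdot\cY^*\cY c=\omega(\cY c,\cY c)=0$, so \eqref{eq_c} with $G=K\cY c$ yields
$$\frac d{dt}K|c|^2=-2K\,Mc\cdot c+\OO\big(t^{-2}\|W\|^2\big).$$
The two terms $Mc\cdot c$ cancel in $\cF'$.

Finally, $\cD=0$ on the balls $\Omega_j$ and $\eta_0^2=1$ outside them, so \eqref{D_n} gives $\cD\le3\eta_0^2n$. Using $\theta\ge0$ and \eqref{F_coer}, we conclude that
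$$\cF'\ge-\Big(\frac3t+\frac C{t^2}\Big)\cF.$$
Thus $t^3\cF(t)\le Cs^3\cF(s)$ for $t_0\le t\le s$. With \eqref{F_coer}, this proves Proposition \ref{prop_lin}. \qed

\section{Classification of the multi-solitons with algebraic convergence}\label{sect_class}

Suppose that $V'=\cL V+G$ and $t^{3/2}\|V(t)\|\to0$. Then $V$ solves \eqref{eq_pen} with source $G-K\cY\cY^*V$. Duhamel's formula and Proposition \ref{prop_lin} give
\begin{equation}\label{duhamel}
\|V(t)\|\le C\int_t^\infty(s/t)^{3/2}\big(\|G(s)\|+|\cY^*V(s)|\big)\,ds.
\end{equation}

Let $U$ be as in Theorem \ref{th_class}. For $A\in\RR^N$, we apply \eqref{eq_c} and \eqref{duhamel} to
$$V:=U-\Phi_A,\qquad G:=\cN(U)-\cN(\Phi_A),\qquad c:=\cY^*V.$$
By \eqref{lipschitz}, $[V]_t\le C\|V(t)\|$. Since $[\Phi_A-R]_t=\OO(e^{-\sigma t})$, Lemma \ref{lem_nl} shows that $G$ and the source $g$ of \eqref{eq_c} satisfy
\begin{equation}\label{sources}
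\langle G\rangle_t+\langle g\rangle_t\le C\big(\|V(t)\|+e^{-\sigma t}\big)\|V(t)\|.
\end{equation}

\subsection{Exponential convergence}

\begin{Lem}\label{lem_expo}
There exists $\delta\in(0,\sigma]$ such that $\|V(t)\|=\OO(e^{-\delta t})$.
\end{Lem}

\begin{proof}
Let $m(T):=\sup_{t\ge T}t^\alpha\|V(t)\|$, which is finite and nonincreasing. By \eqref{sources}, $\langle G\rangle_t+\langle g\rangle_t\le Cm(T)t^{-2\alpha}$ for $t\ge T$. In \eqref{eq_c}, we integrate the equations for the $c_{-,j}$ from $T$. We integrate all the others from $+\infty$, where $c$ vanishes; the nilpotent blocks require two integrations. This gives
$$|c(t)|\le Cm(T)\big(T^{-\alpha}e^{-e_1(t-T)}+t^{2-2\alpha}\big).$$
We insert this in \eqref{duhamel} and use $t/T\le1+t-T$:
$$t^\alpha\|V(t)\|\le Cm(T)\big((1+t-T)^\alpha e^{-e_1(t-T)}+T^{3-\alpha}\big),\qquad t\ge T.$$
Since $\alpha>3$, there is $l>0$ such that $m(T+l)\le\frac12m(T)$ for all large $T$. Hence $m$ decays exponentially.
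\end{proof}

\subsection{Identification of the solution}

Let $\rho_A\in(0,+\infty]$ be the supremum of the numbers $\rho$ such that $\|U(t)-\Phi_A(t)\|=\OO(e^{-\rho t})$.

\begin{Lem}\label{lem_rate}
If $\rho_A>e_N$, then $U=\Phi_A$ for $t$ large. Otherwise $\rho_A\in\{e_1,\dots,e_N\}$, and there exists $B\in\RR^N$ such that $\rho_{A+B}>\rho_A$.
\end{Lem}

\begin{proof}
Assume first that $\rho_A>e_N$. Fix $\rho\in(e_N,\rho_A)$ and let $m(T):=\sup_{t\ge T}e^{\rho t}\|V(t)\|<\infty$. By \eqref{sources} and Lemma \ref{lem_expo},
$$\langle G\rangle_t+\langle g\rangle_t\le Ce^{-\delta T}m(T)e^{-\rho t},\qquad t\ge T.$$
The same bound holds for $|c(t)|$ by Lemma \ref{lem_ode}, and then for $\|V(t)\|$ by \eqref{duhamel}. So $m(T)\le Ce^{-\delta T}m(T)$, and $m(T)=0$ for $T$ large.

Assume now that $\rho_A\le e_N$, and let $\mathcal I:=\{j:e_j=\rho_A\}$. Choose $\rho\in(\rho_A,\rho_A+\delta)$ such that $(\rho_A,\rho]$ contains no $e_j$. By \eqref{sources}, $\langle G\rangle_t+\langle g\rangle_t=\OO(e^{-\rho t})$. By Lemma \ref{lem_ode}, $c$ differs by $\OO(e^{-\rho t})$ from a solution of the homogeneous system, and this solution is $\OO(e^{-\rho't})$ for all $\rho'<\rho_A$. Hence there are numbers $B_j$, $j\in\mathcal I$, such that
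$$c_{-,j}=-2\nu B_je^{-e_jt}+\OO(e^{-\rho t})\quad\text{for }j\in\mathcal I,$$
while all the other components of $c$ are $\OO(e^{-\rho t})$. Put $B_j:=0$ for $j\notin\mathcal I$, and
$$\tilde V:=V-\sum_jB_je^{-e_jt}Y_{+,j}.$$
Recall that $\rho<\rho_A+\sigma$. By \eqref{interaction}, $\langle\tilde V'-\cL\tilde V\rangle_t=\OO(e^{-\rho t})$. By \eqref{pairings}, \eqref{pairings0} and \eqref{interaction}, $\cY^*\tilde V=\OO(e^{-\rho t})$. So \eqref{duhamel} gives $\|\tilde V(t)\|=\OO(e^{-\rho t})$.

Since $\rho>\rho_A$, the set $\mathcal I$ cannot be empty. Finally, \eqref{est_diff} with $j=\min\mathcal I$ shows that $U-\Phi_{A+B}=\tilde V+\OO(e^{-(\rho_A+\sigma)t})$. Hence $\rho_{A+B}\ge\rho$.
\end{proof}

Start from $A=0$ and apply the second alternative of Lemma \ref{lem_rate} as long as possible. After at most $N$ steps we reach $\rho_A>e_N$, and then $U=\Phi_A$. Theorem \ref{th_class} is proved.

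\section{Solutions converging to one soliton}\label{sect_one}

Let $N=1$. The expansion in Theorem \ref{th_one} is \eqref{est_family}, since we took $\Phi_0=R$ and $\sigma=e_1$. Now let $U$ be a solution with $\|U(t)-R(t)\|\to0$. By Theorem \ref{th_class}, it suffices to show that the convergence is exponential. We drop the index $j=1$, and below $R$, $q$, $\cL$, $H$ and the modes are frozen at $t=0$.

The $\partial_lR$ form a basis of $\cK$, so the matrix $(\omega(Y^1_k,\partial_lR))_{k,l}$ is invertible by \eqref{pairings}. The implicit function theorem gives a $C^1$ function $y(t)\to0$ such that
$$V(t):=U(t,\cdot+\beta t+y(t))-R\quad\text{satisfies}\quad\omega(Y_k^1,V)=0\quad(1\le k\le d).$$
We have $\|V(t)\|\to0$ and
$$V'=(\cL+\beta\cdot\nabla)V+y'\cdot\nabla(R+V)+\big(0,\ f(q+v_1)-f(q)-f'(q)v_1\big).$$
Hence $c:=\cY^*V$ solves
$$c'=-M^\top c+\cY^*(y'\cdot\nabla R)+\OO\big(|y'|\|V\|+\|V\|^2\big).$$
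The equations for the vanishing components $\omega(Y_k^1,V)$ give $|y'|\le C\|V\|$. By \eqref{pairings0}, we then have $c_\pm'=\pm e_1c_\pm+\OO(\|V\|^2)$.

Let $F$ be the primitive of $f$ with $F(0)=0$. The functional
$$\int\Big\{\tfrac12\big(u_2^2+|\nabla u_1|^2+u_1^2\big)-F(u_1)+u_2\,\beta\cdot\nabla u_1\Big\}\,dx$$
is translation invariant, and it is conserved, being a combination of energy and momentum. As $V(t)\to0$, it takes the same value at $R+V(t)$ and at $R$. Moreover $R$ is a critical point of this functional, with Hessian $H$. Therefore $H(V,V)=\OO(\|V\|^3)$.

To exploit this, we return to the proof of Lemma \ref{lem_coer}. It used only the components $\omega(Y_\pm,V)$ of $\cY^*V$, to get $H(Z,V)=0$, and the components $\omega(Y_k^1,V)$, to exclude $\cK$. So the lemma remains true with these components alone, and for $t$ large
$$\|V\|^2\le Cb,\qquad b:=c_+^2+c_-^2.$$
Let $k:=c_-^2-c_+^2$. For $t$ large,
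$$k'=-2e_1b+\OO(b^{3/2})\le-e_1b\le-e_1k.$$
Since $k\to0$, this gives $e_1\int_t^\infty b\le k(t)\le Ce^{-e_1t}$. Since $|b'|\le Cb$ and $b\to0$, we also have $b(t)\le C\int_t^\infty b$. Thus $\|V\|$ and $|y'|$ are $\OO(e^{-e_1t/2})$, and so is $|y|$ because $y\to0$. The convergence of $U$ to the soliton is therefore exponential, and Theorem \ref{th_one} is proved.

\section{Appendix}

\subsection{A counterexample to \eqref{est_printed}}

Take $d=1$, $f(u)=u^3$, $N=2$, $\beta_1=\frac{12}{13}$ and $\beta_2=\frac35$. Then $2e_1=\frac{10}{13}\nu<\frac45\nu=e_2$. Suppose that solutions $u^s$ satisfy \eqref{est_printed} with $A=(s,0)$, for $s=-1,0,1$. Let $z$ be the first component of $e^{-e_1t}Y_{+,1}$. Then $u^s=q+sz+\OO(e^{-e_2t})$ in $H^1$. So $w:=u^1+u^{-1}-2u^0$ is $\OO(e^{-e_2t})$ in $H^1$, and
$$(\partial_t^2-\partial_x^2+1)w=6qz^2+\OO(e^{-e_2t})\quad\text{in }L^2.$$
Let $\psi\ge0$ be a test function on $\RR^2$ with $\iint Q_1z^2\psi>0$. We integrate the equation against $\psi(t-T,x-\beta_1T)$ and move the derivatives onto $\psi$. Since $q\ge Q_1$, we obtain $e^{-2e_1T}\le Ce^{-e_2T}$ for all large $T$, which is absurd.

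In \cite{F}, $Y_{+,j}$ is normalized as a nonzero multiple of ours plus a translation mode. The counterexample applies to that choice as well. Our choice is, up to a factor, the only one of this form for which $e^{-e_jt}Y_{+,j}$ solves the linearized equation, as the expansions in Theorems \ref{th_exist} and \ref{th_one} require.

\subsection{When \eqref{est_printed} does hold}

Let $\Psi:=R+\sum_jA_je^{-e_jt}Y_{+,j}$. Suppose that its error $G_0$ satisfies $\langle G_0\rangle_t=\OO(e^{-\rho t})$ for some $\rho>e_N$. By Lemma \ref{lem_nl}, this is the case for all $A$ if $2e_1>e_N$ and \eqref{interaction} holds with an exponent larger than $e_N$. Then a single application of Proposition \ref{prop_shadow} gives a solution which satisfies \eqref{est_printed} with $\sigma=\rho-e_N$.

\begin{thebibliography}{99}

\bibitem{BL} H. Berestycki and P.-L. Lions. Nonlinear scalar field equations. I. Existence of a ground state. \emph{Arch. Rational Mech. Anal.}, 82:313--345, 1983.

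\bibitem{CJ1} G. Chen and J. Jendrej. Lyapunov-type characterisation of exponential dichotomies with applications to the heat and Klein-Gordon equations. arXiv:1812.07322.

\bibitem{CJ2} G. Chen and J. Jendrej. Kink networks for scalar fields in dimension $1+1$. arXiv:2109.14342.

\bibitem{CJ3} G. Chen and J. Jendrej. Strichartz estimates for Klein-Gordon equations with moving potentials. arXiv:2210.03462.

\bibitem{CJ4} G. Chen and J. Jendrej. Asymptotic stability and classification of multi-solitons for Klein-Gordon equations. arXiv:2301.10279.

\bibitem{Co} V. Combet. Multi-soliton solutions for the supercritical gKdV equations. \emph{Comm. Partial Differential Equations}, 36:380--419, 2011.

\bibitem{CMa} R. C\^ote and Y. Martel. Multi-travelling waves for the nonlinear Klein-Gordon equation. \emph{Trans. Amer. Math. Soc.}, 370:7461--7487, 2018. Corrigendum, 375:3755--3757, 2022.

\bibitem{CMM} R. C\^ote, Y. Martel, and F. Merle. Construction of multi-soliton solutions for the $L^2$-supercritical gKdV and NLS equations. \emph{Rev. Mat. Iberoam.}, 27:273--302, 2011.

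\bibitem{CMu} R. C\^ote and C. Mu\~noz. Multi-solitons for nonlinear Klein-Gordon equations. \emph{Forum Math. Sigma}, 2:e15, 2014.

\bibitem{DM} T. Duyckaerts and F. Merle. Dynamics of threshold solutions for energy-critical wave equation. \emph{Int. Math. Res. Pap.}, 2008.

\bibitem{F} X. Friederich. On existence and uniqueness of asymptotic $N$-soliton-like solutions of the nonlinear Klein-Gordon equation. arXiv:2106.01106, June 2021. Our comments refer to this preprint.

\bibitem{GV1} J. Ginibre and G. Velo. The global Cauchy problem for the non linear Klein-Gordon equation. \emph{Math. Z.}, 189:487--505, 1985.

\bibitem{GV2} J. Ginibre and G. Velo. Generalized Strichartz inequalities for the wave equation. \emph{J. Funct. Anal.}, 133:50--68, 1995.

\bibitem{Kw} M. K. Kwong. Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\RR^n$. \emph{Arch. Rational Mech. Anal.}, 105:243--266, 1989.

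\bibitem{MM1} Y. Martel and F. Merle. Construction of multi-solitons for the energy-critical wave equation in dimension 5. \emph{Arch. Ration. Mech. Anal.}, 222:1113--1160, 2016.

\bibitem{MM2} Y. Martel and F. Merle. Existence of multi-solitons with any parameters for the 5D energy critical wave equation. arXiv:2510.19609.

\bibitem{MM3} Y. Martel and F. Merle. Classification of multi-solitons in one sense of time for the 5D energy-critical wave equation. arXiv:2609.09967.

\end{thebibliography}

\end{document}
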